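# Entanglement in the Moshinsky model with any number of electrons: dependence on coupling, energy and magnetic field, and the large-$N$ limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-particle entanglement $\varepsilon$ of the Moshinsky atom with an arbitrary number $N$ of electrons. In one dimension a single finite formula gives $\varepsilon$ for the ground state and for excited states of every order. We prove that the ground-state entanglement increases strictly with the interaction for all $N$. At high energy $\liminf\varepsilon\ge 2/N$ for every coupling, and this bound is optimal in the limit of vanishing interaction. In two and three dimensions we prove that the entanglement of closed shells and of lowest-Landau-level droplets increases strictly with the interaction and decreases strictly with a uniform magnetic field. Finally, we find the limit $N\to\infty$ of the one-dimensional ground-state density matrix. The gap in its occupation numbers at the Fermi level stays open for every coupling, which answers a question raised by Schilling in 2013.

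## 1. Introduction

The entanglement between one electron and the rest of an atom measures how far the atomic state is from a Slater determinant [1,2]. It can rarely be computed exactly. Much of what is known about it therefore comes from the Moshinsky model [3], in which both the confinement and the interaction are harmonic.

Following the two-electron study [4], Bouvrie, Majtey, Plastino, Sánchez-Moreno and Dehesa [5] computed the entanglement of eight low-lying states of three electrons, and of the lowest states of two electrons in a magnetic field. In their examples entanglement tends to grow with the interaction and with the energy, survives in excited states as the interaction vanishes, and decreases with the field. The role of degeneracy was examined further in [6]. Excited states of two or three distinguishable oscillators are treated in [7,8].

For general $N$, work has centred on ground states. Schilling [9] obtained the one-particle density matrix of spinless fermions in one dimension. He asked whether the gap in its eigenvalues at the Fermi level survives as $N\to\infty$, and how it then depends on the coupling. Benavides-Riveros, Toranzo and Dehesa [10] included spin, expressed the linear entropy analytically, and observed its growth with the coupling for particular values of $N$. A duality between attraction and repulsion was proved in [11], and strong coupling at fixed $N$ was analysed in [12]. Occupation numbers were computed perturbatively and numerically in [13].

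Our aim is to replace the trends seen in these examples by statements proved for all $N$, and to answer the question of [9]. We start from the factorization of the centre-of-mass motion known in nuclear physics as the Tassie–Barker correction [14]. To our knowledge, Results I–IV below are new.

Section 2 introduces the entanglement measure. Section 3 treats the one-dimensional atom, section 4 adds a magnetic field, and section 5 takes the limit of many electrons. Section 6 contains our conclusions.

## 2. Entanglement measure

Let $\rho_r$ be the one-particle density matrix of a pure state of $N\ge2$ electrons. Put $\gamma=N\rho_r$, so that $0\le\gamma\le1$. As in [2,5] we use

$$\varepsilon=1-N\,\mathrm{Tr}\rho_r^2=1-\eta\,\mathrm{Tr}\gamma^2,\qquad \eta=1/N. \tag{1}$$

We evaluate the trace in phase space. Let $W(\xi)=e^{i\sqrt2(\xi_1x+\xi_2p)}$, with $\xi=\sqrt t\,(\cos\varphi,\sin\varphi)$. The spatial trace of $\gamma W(\xi)$ is a $2\times2$ spin matrix $\chi(\xi)$. Plancherel's identity gives

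$$\mathrm{Tr}\gamma^2=\Big\langle\int_0^\infty \mathrm{tr}[\chi\chi^\dagger]\,dt\Big\rangle , \tag{2}$$

where $\mathrm{tr}$ is the spin trace and $\langle\cdot\rangle$ is the uniform average over $\varphi$. In $d$ dimensions there is one pair $(t_j,\varphi_j)$ for each direction.

Oscillator states of unit frequency have $\langle k|W|k\rangle=\ell_k(t)=e^{-t/2}L_k(t)$, with $L_k$ the Laguerre polynomial. The $\ell_k$ are orthonormal on $(0,\infty)$ and satisfy

$$|\ell_k|\le1,\qquad \lim_{k\to\infty}\ \sup_{t\ge\delta}|\ell_k(t)|=0\quad(\delta>0). \tag{3}$$

The limit follows from the standard bound $|\ell_k(t)|\le \mathrm{const}\,[(kt)^{-1/4}+k^{-1/3}]$ [15, Lemma 1.5.3].

## 3. The $N$-electron Moshinsky atom

In atomic units the one-dimensional Hamiltonian is

$$H=\frac12\sum_i(p_i^2+\omega^2x_i^2)\pm\frac{\lambda^2}{2}\sum_{i<j}(x_i-x_j)^2 .$$

The centre of mass has frequency $\omega$. The $N-1$ relative coordinates have frequency $\Lambda=\sqrt{\omega^2\pm N\lambda^2}$, which we assume real and positive. We set

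$$A=\Lambda/\omega,\qquad C=\tfrac12(A+A^{-1}),\qquad h=A\cos^2\varphi+A^{-1}\sin^2\varphi .$$

For either sign of the interaction, $|\ln A|$ increases with $\lambda$.

We measure lengths in units of $\Lambda^{-1/2}$, which does not affect $\varepsilon$. Let $a_i=(x_i+ip_i)/\sqrt2$ and $a_c=\sqrt\eta\sum_ia_i$. A complete set of eigenstates is

$$|m,R\rangle=|m\rangle\otimes|R\rangle,\qquad E=\omega\big(m+\tfrac12\big)+\Lambda\big(Q+\tfrac{N-1}2\big). \tag{4}$$

Here $|m\rangle$ describes the centre of mass, and $R$ is any antisymmetric state of the relative coordinates and spins with $Q$ quanta. "Eigenstate" will always mean a state of this form; for irrational $A$ there are no others. In our units $R$ does not depend on $A$, and $A=1$ is the limit of vanishing interaction.

Let $\Phi$ be the product of $R$ with the vacuum of $a_c$. It is an eigenstate of $N$ independent oscillators with $Q$ quanta. Conversely, every such eigenstate with $a_c\Phi=0$ defines an $R$. Since $Q$ is definite, the one-particle matrix of $\Phi$ has the form $\gamma_\Phi=\sum_{k\le Q}|k\rangle\langle k|\otimes g_k$, with spin matrices $g_k$.

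The operator $W(\xi)$ of one electron is the product of a relative operator and the centre-of-mass operator $W(\sqrt\eta\,\xi)$. The latter has expectation $\ell_0(\eta t)$ in $\Phi$ and $\ell_m(\eta ht)$ in $|m,R\rangle$. Hence

$$\chi=\frac{\ell_m(\eta ht)}{\ell_0(\eta t)}\,\chi_\Phi,\qquad \chi_\Phi=\sum_kg_k\ell_k(t). \tag{5}$$

Insert this in (2) and substitute $t=yu$, with $y=(1-\eta+\eta h)^{-1}$. This gives $\mathrm{Tr}\gamma^2=\langle T(y)\rangle$, where

$$T(y)=y\int_0^\infty e^{-u}L_m\big(u-(1-\eta)yu\big)^2\,\mathrm{tr}\Big[\Big(\sum_kg_kL_k(yu)\Big)^2\Big]du=\sum_kT_k\,y^{k+1}$$

is a polynomial that does not depend on the coupling. Laplace's integral for the Legendre polynomials $P_k$ now gives, for every $N$ and every eigenstate,

$$\varepsilon=1-\frac1N\sum_k\frac{T_k}{D^{k+1}}\,P_k\Big(\frac{1-\eta+\eta C}{D}\Big),\qquad D=\sqrt{(1-\eta+\eta A)(1-\eta+\eta/A)} . \tag{6}$$

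For the three-electron ground state $T=5y-4y^2+2y^3$, so

$$\varepsilon=1-\frac{68+116C+59C^2}{(5+4C)^{5/2}} .$$

This is the quantity $\varepsilon_{010}$ of [5]. The same $R$ with $m=1,2$ gives at $A=1$ the values $8/27$ and $4/9$ found there. Equation (5) also displays the duality $A\leftrightarrow1/A$ of [11], as a quarter turn of phase space.

### 3.1. Ground state

Fix the numbers $n_+$ and $n_-$ of electrons of each spin. In the lowest state $m=0$, and $\Phi$ is the Fermi sea in which spin $\sigma$ fills the levels $0,\dots,n_\sigma-1$. Up to a spin rotation, the absolute ground state is the one with $n_+-n_-\in\{0,1\}$.

A spin component with $n=K+1$ electrons has $\chi_\Phi=e^{-t/2}L_K^{(1)}(t)$. With section 4 in mind, we define in any dimension $d$

$$F(s)=\frac1{(d-1)!}\int_0^\infty t^{d-1}e^{-(1+s)t}L_K^{(d)}(t)^2\,dt,\qquad G=-F',\qquad n=\binom{K+d}{d}.$$

For $d=1$ we write $F=F_n$, with $F_0=0$. By (2), $F_n(0)=n$. Equations (2) and (5) give

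$$\varepsilon=1-\eta\sum_\sigma\big\langle F_{n_\sigma}(\eta(h-1))\big\rangle . \tag{7}$$

Since $h-1$ takes both signs, the monotonicity of $F$ does not determine that of $\varepsilon$. We need the following finer property.

*If $1\le n\le N$, the function*

$$J(x)=x^{d+1}G(\eta(x-1)) \tag{8}$$

*is strictly increasing for $x>0$.*

To prove it we first compute $G$. By the Laguerre generating function, $G(s)$ is the coefficient of $u^Kw^K$ in

$$d\,[1+s-s(u+w)-(1-s)uw]^{-d-1}.$$

The coefficient of $w^K$ is $dn\,[s+(1-s)u]^K(1+s-su)^{-K-d-1}$. Write $s+(1-s)u=[s(1+s-su)+u]/(1+s)$ and expand binomially. With $M=K+d$ the result is

$$G(s)=\frac{dn\,Y(s^2)}{(1+s)^{2K+d+1}},\qquad Y(z)=\sum_{k=0}^Kc_kz^k,\qquad c_k=\binom Kk\binom Mk . \tag{9}$$

We must show that $(\eta+s)^{d+1}G(s)$ increases strictly for $s>-\eta$. For $K=0$ this holds because $\eta<1$. For $K\ge1$ we have $M\le n\le N$, so $(\eta+s)/(M^{-1}+s)$ is positive and nondecreasing. It therefore suffices to treat $\eta=1/M$.

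The logarithmic derivative, multiplied by the positive quantity $(\eta+s)(1+s)Y$, equals

$$\big[d+1-(2K+d+1)\eta\big]Y+2S,\qquad S=s\big[(1+s)(\eta+s)Y'-KY\big],$$

where $Y$ and $Y'$ are evaluated at $s^2$. The first bracket is nonnegative, since $(2K+d+1)/M\le2$. For the second term put $e_k=(k+1)c_{k+1}$. Using $(K-k)c_k=(k+1)e_k/(M-k)$, we find

$$\frac{S}{1+\eta}=\sum_{k=0}^{K-1}e_ks^{2k+2}-\sum_{k=1}^{K-1}\frac{k\,e_k}{M-k}\,s^{2k+1}.$$

Moreover,

$$\frac{e_k}{e_{k-1}}=\frac{(K-k)(M-k)}{k(k+1)}\le\frac{(M-k)^2}{k^2},$$

so $ke_k/(M-k)\le\sqrt{e_ke_{k-1}}$. With $r_k=\sqrt{e_k}\,|s|^{k+1}$ it follows that

$$\frac S{1+\eta}\ge\sum_{k=0}^{K-1}r_k^2-\sum_{k=1}^{K-1}r_kr_{k-1}\ge\frac{r_0^2}2>0\qquad(s\ne0).$$

This proves the property.

Return to $d=1$, and regard $F(\eta(h-1))$ as a function $f(v)$ of $v=1/h$. Then $f'(v)=\eta J(1/v)$, so $f$ is strictly concave. On the other hand, $v$ is a Poisson kernel:

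$$v=\mathcal P_q(2\varphi),\qquad \mathcal P_q(\theta)=\sum_{j\in\mathbb Z}q^{|j|}e^{ij\theta},\qquad q=\frac{1-A}{1+A}.$$

If $|q|<|q'|$, then $\mathcal P_q$ is the convolution of the nonconstant function $\mathcal P_{q'}$ with the strictly positive probability density $\mathcal P_{q/q'}/2\pi$. Jensen's inequality gives

$$\langle f(\mathcal P_q)\rangle>\langle f(\mathcal P_{q'})\rangle . \tag{10}$$

Since $|q|$ increases with $|\ln A|$, equation (7) yields our first result.

**Result I.** *For every $N\ge2$ and every pair $(n_+,n_-)$, the entanglement of the lowest state increases strictly with the interaction strength, for both attraction and repulsion.*

For excited states the dependence on the coupling can be non-monotonic, as observed for two oscillators in [7].

### 3.2. Excited states

We now fix $N$ and $A$ and let the energy grow. Introduce the relative mode $a_r=(a_1-\sqrt\eta\,a_c)/\sqrt{1-\eta}$. Since $R$ has a definite number of quanta, the joint state of this mode and the first spin is $\sum_l|l\rangle\langle l|\otimes\varrho_l$, with $\varrho_l\ge0$ and $\sum_l\mathrm{tr}\varrho_l=1$. Thus

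$$\chi=N\ell_m(\eta ht)\,X(t),\qquad X(t)=\sum_l\varrho_l\,\ell_l((1-\eta)t). \tag{11}$$

Any sequence of eigenstates with $E\to\infty$ has a subsequence of one of two kinds: either $m\to\infty$, or $m$ is fixed and $Q\to\infty$.

Suppose first that $m\to\infty$. We have $\mathrm{tr}X^2\le1$, and orthonormality gives $\int\mathrm{tr}X^2\,dt\le(1-\eta)^{-1}\le2$. For every $\delta>0$, therefore,

$$\mathrm{Tr}\gamma^2\le N^2\Big[\delta+2\sup_{t\ge\delta,\ \varphi}\ell_m(\eta ht)^2\Big].$$

Since $h\ge\min(A,1/A)$, equation (3) shows that $\varepsilon\to1$ uniformly in $R$.

Suppose next that $m$ is fixed and $Q\to\infty$. Split the sum (11) into $l\le L$ and $l>L$. This writes $\gamma=\gamma_\le+\gamma_>$ as a sum of positive operators. The second one satisfies

$$\mathrm{Tr}\gamma_>^2\le N^2\Big\langle\int_0^\infty\ell_m(\eta ht)^2\sup_{l>L}\ell_l((1-\eta)t)^2\,dt\Big\rangle .$$

By (3) and dominated convergence, this tends to zero as $L\to\infty$, uniformly in $R$. For the first one, $0\le\gamma_\le\le\gamma\le1$ gives

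$$\mathrm{Tr}\gamma_\le^2\le\mathrm{Tr}\gamma_\le=N\,\mathrm{Prob}(a_r^\dagger a_r\le L).$$

This probability depends only on $R$, so we may evaluate it in $\Phi$. The commuting operators $a_1^\dagger a_1$ and $a_c^\dagger a_c+a_r^\dagger a_r$ satisfy $a_1^\dagger a_1\le a_c^\dagger a_c+a_r^\dagger a_r$, and $a_c\Phi=0$. Hence $\mathrm{Tr}\gamma_\le$ is at most the mean number of electrons of $\Phi$ in the levels $0,\dots,L$.

Let $\Theta$ project onto the states in which electrons $2,\dots,N$ all lie in these levels. It commutes with $a_1$, and $a_1\Phi=-\sum_{i\ge2}a_i\Phi$. Therefore

$$\big[Q-(N-1)L\big]\,\|\Theta\Phi\|^2\le\|a_1\Theta\Phi\|^2\le(N-1)^2(L+1),$$

and $\|\Theta\Phi\|\to0$. The probability that at least $N-1$ electrons lie in these levels is at most $N\|\Theta\Phi\|^2$. It follows that

$$\mathrm{Tr}\gamma_\le^2\le N-2+2N\|\Theta\Phi\|^2 .$$

Apply the triangle inequality for the Hilbert–Schmidt norm, and let first $Q\to\infty$ and then $L\to\infty$. We obtain $\limsup\mathrm{Tr}\gamma^2\le N-2$, that is, $\liminf\varepsilon\ge2/N$.

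To see that the bound is optimal, take $j$ odd. Let $\Phi_j$ be the normalized antisymmetrized product of a Fermi sea of $N-2$ electrons with the pair state $(a_1^\dagger-a_2^\dagger)^j|0,0\rangle|{+}{+}\rangle$. The total lowering operator annihilates both factors, so $a_c\Phi_j=0$. Thus $\Phi_j$ defines an eigenstate with $m=0$.

An electron of the pair occupies level $k$ with probability $2^{-j}\binom jk$, which tends to zero uniformly in $k$. The components of the pair that overlap the sea thus have vanishing norm, and the rest has vanishing one-particle purity. So $\gamma_{\Phi_j}$ converges in Hilbert–Schmidt norm to the projector onto the sea. At $A=1$ this gives $\varepsilon\to2/N$. For any other $A$ and $N\ge3$, restricting (2) to $t\le1$ and using (5) gives $\liminf\mathrm{Tr}\gamma^2>0$.

**Result II.** *For every $N\ge2$ and every coupling, the eigenstates satisfy*

$$\liminf_{E\to\infty}\varepsilon\ge\frac2N,$$

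*with equality in the limit of vanishing interaction. Moreover, $\varepsilon\to1$ as $m\to\infty$, uniformly in $R$. For $N\ge3$, however, there are eigenstates of arbitrarily high energy whose entanglement stays bounded away from $1$.*

In particular, all but finitely many levels $(m,Q)$ contain only states that remain entangled as the interaction vanishes. The number 2 comes from recoil: when the centre-of-mass energy is fixed, a highly excited electron needs a partner to balance its motion.

## 4. $N$-electron Moshinsky atom in a magnetic field

Consider the three-dimensional atom in a uniform field along $z$, with Larmor frequency $b\ge0$:

$$H=\sum_i\Big[\frac{\mathbf p_i^2+\omega^2\mathbf r_i^2}2+\frac{b^2}2(x_i^2+y_i^2)+bL_{iz}\Big]\pm\frac{\lambda^2}2\sum_{i<j}(\mathbf r_i-\mathbf r_j)^2 .$$

Omitting $z$ gives the planar quantum dot of [16], to which the arguments below also apply. A Zeeman term would only shift the energies of the states considered.

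The centre of mass again separates. The ratios of relative to centre-of-mass frequencies are

$$A_1=A_2=A_\perp=\Big(1\pm\frac{N\lambda^2}{\omega^2+b^2}\Big)^{1/2},\qquad A_3=A .$$

For $\lambda>0$, the quantity $|\ln A_\perp|$ increases strictly with $\lambda$ and decreases strictly to zero with $b$.

Scale each direction by its relative frequency. Let $\Phi$ be an eigenstate of independent electrons in the field and in a trap of frequency $\Lambda$, annihilated by all centre-of-mass lowering operators. As in section 3, it defines an eigenstate of $H$ with unexcited centre of mass, and

$$\chi=\chi_\Phi\exp\Big[-\frac\eta2\sum_j(h_j-1)t_j\Big],\qquad h_j=A_j\cos^2\varphi_j+A_j^{-1}\sin^2\varphi_j . \tag{12}$$

In the two families below, $\Phi$ is a determinant whose set of orbitals is closed under lowering, so the condition on $\Phi$ holds.

### 4.1. Closed shells

Let each occupied spin component fill all orbitals with at most $K_\sigma$ quanta. These orbitals span the same space in the Cartesian and the circular basis, so we obtain an eigenstate for every $b$. For $K_+=K_-$ it is the ground state at weak field, with $N=2,8,20,\dots$ when $d=3$.

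One spin component has $\chi_\Phi=e^{-t/2}L_K^{(d)}(t)$, where $t=\sum_jt_j$. Put $t_j=tu_j$, and let $\mathbb E_u$ be the uniform average over the simplex $u_j\ge0$, $\sum_ju_j=1$. By (12), the component contributes $\langle f\rangle$ to $\mathrm{Tr}\gamma^2$, where

$$f(v_1,\dots,v_d)=\mathbb E_u\,F\big(\eta(u\cdot h-1)\big),\qquad v_j=1/h_j .$$

Differentiate, and change variables to $w_i=u_ih_i/(u\cdot h)$. This map of the simplex onto itself has Jacobian $h_1\cdots h_d\,(u\cdot h)^{-d}$, and $u\cdot h=1/(w\cdot v)$. We get

$$\frac{\partial f}{\partial v_j}=\eta h_j^2\,\mathbb E_u\frac{u_j\,J(u\cdot h)}{(u\cdot h)^{d+1}}=\eta\Big(\prod_{i\ne j}v_i\Big)\,\mathbb E_w\Big[w_j\,J\Big(\frac1{w\cdot v}\Big)\Big].$$

By (8), the right-hand side decreases strictly with $v_j$. Thus $f$ is strictly concave in each variable separately. Applying (10) to one angle at a time shows that $\varepsilon$ increases strictly with each $|\ln A_j|$.

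### 4.2. Lowest-Landau-level droplets

The one-particle frequencies for $\Phi$ are $\sqrt{\Lambda^2+b^2}\pm b$ and $\Lambda$. The smallest tends to zero as $b\to\infty$. In a droplet, spin $\sigma$ fills the first $n_\sigma$ levels of this soft mode, and the other modes are unexcited. Droplets are eigenstates for all $b$. For fixed $N$ and large $b$, the ground state is a droplet, up to a spin rotation.

Put $\zeta_j=\sqrt{t_j}\,e^{i\varphi_j}$, and let $\zeta_\pm$ be the two combinations $(\zeta_1\pm i\zeta_2)/\sqrt2$, labelled so that $\zeta_-$ belongs to the soft mode. One spin component has

$$\chi_\Phi=e^{-(|\zeta_+|^2+|\zeta_-|^2+t_3)/2}\,L_{n-1}^{(1)}(|\zeta_-|^2).$$

With $c=\eta(A_\perp-1)^2/(2A_\perp)$, the planar part of the exponent in (12) is given by

$$\eta\sum_{j=1}^2(h_j-1)t_j=c\,(|\zeta_+|^2+|\zeta_-|^2)+\eta(A_\perp-A_\perp^{-1})\,\mathrm{Re}(\zeta_+\zeta_-).$$

In (2) the $z$ direction contributes the factor $1/D$, and the integral over $\zeta_+$ is Gaussian. Since $\eta^2(A_\perp-A_\perp^{-1})^2=4c(c+2\eta)$, we obtain

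$$\varepsilon=1-\frac1{ND(1+c)}\sum_\sigma F_{n_\sigma}\Big(\frac{(1-2\eta)\,c}{1+c}\Big). \tag{13}$$

The functions $F_n$ with $n\ge1$ are positive and decreasing, so (13) increases strictly with $c$. It also increases with $D=[1+2\eta(1-\eta)(C-1)]^{1/2}$. In the planar case the factor $D$ is absent.

**Result III.** *In two and three dimensions, the entanglement of every closed-shell state and of every droplet increases strictly with $\lambda$. For $\lambda>0$ it decreases strictly with the magnetic field. For every $N$, the three-dimensional ground state satisfies*

$$\lim_{b\to\infty}\varepsilon=1-\frac N{\sqrt{(N-1+A)(N-1+A^{-1})}} .$$

## 5. Large-$N$ approach

We return to the states of section 3.1 and let $N\to\infty$ at fixed $A$, the scaling proposed in [9]. From now on $\gamma$ denotes the block of one spin component with $n$ electrons, where $n/N\to\nu\in(0,1]$. Spinless fermions correspond to $\nu=1$, and the electronic ground state to $\nu=1/2$. The eigenvalues of $\gamma$ are $\mu_1\ge\mu_2\ge\cdots$. By duality we may assume $A<1$, the case $A=1$ being trivial.

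### 5.1. Limiting entanglement and density matrix

By (9), $G(z/n)/n\to e^{-2z}I_0(2z)$ uniformly on bounded sets, where $I_k$ denotes a modified Bessel function. Since $n-F_n(s)=\int_0^sG$, we find

$$n-\mathrm{Tr}\gamma^2\ \to\ \mathcal E=\Big\langle z\,e^{-2z}\big[I_0(2z)+I_1(2z)\big]\Big\rangle,\qquad z=\nu(h-1). \tag{14}$$

So $N\varepsilon$ converges to the sum of $\mathcal E$ over the spin components.

To find the spectrum, let $\Pi$ project onto the first $n$ levels. We have $[p,W]=\sqrt2\,\xi_1W$ and $[x,W]=-\sqrt2\,\xi_2W$. Expanding the factor $e^{-\eta(h-1)t/2}$ in (5) therefore gives

$$\gamma=\sum_{j\ge0}\frac{\mathcal L^j\Pi}{j!},\qquad \mathcal L=-\frac\eta4\Big\{(A-1)[p,[p,\cdot\,]]+(A^{-1}-1)[x,[x,\cdot\,]]\Big\}. \tag{15}$$

The commutators $[x,\Pi]$ and $[p,\Pi]$ involve only the levels $n-1$ and $n$, and have trace norm $\sqrt{2n}$. If an operator is supported on levels up to $k$, a further commutator widens its support by at most one level on each side. It multiplies the trace norm by at most $2\sqrt{2(k+1)}$. For $j\ge1$, the $j$-th term of (15) thus has trace norm at most

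$$\frac{\big[2(A^{-1}-A)(1+2j/N)\big]^j}{j!}\le\Big[2e\,(A^{-1}-A)\Big(\frac1j+\frac2N\Big)\Big]^j .$$

This is below $2^{-j}$ once $j$ and $N$ are large. We may therefore take the limit term by term in trace norm, uniformly for $A$ in compact sets.

As in the bosonization of trapped fermions [17], we add fictitious, fully occupied levels $k<0$. We identify level $k$ with the antiperiodic function $e^{i\kappa\theta}/\sqrt{2\pi}$ on $(-\pi,\pi)$, where $\kappa=k-n+\frac12$. Then $1-2\Pi=\mathrm{sgn}\,\kappa=i\mathcal H$, where

$$(\mathcal Hf)(\theta)=\frac1{2\pi}\,\mathrm{PV}\!\int_{-\pi}^{\pi}\frac{f(\theta')\,d\theta'}{\sin\frac{\theta-\theta'}2}.$$

For $j\ge1$, the matrix $\mathcal L^j\Pi$ is supported within $2j$ levels of the Fermi level. On these levels $\sqrt\eta\,a^\dagger\to\sqrt\nu\,e^{i\theta}$. In the limit, $\mathcal L$ thus multiplies an integral kernel by $\ln\Gamma$, where

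$$\Gamma(\theta,\theta')=e^{-\alpha(\cos\theta-\cos\theta')^2+\beta(\sin\theta-\sin\theta')^2},\qquad \alpha=\frac\nu2(A^{-1}-1),\quad\beta=\frac\nu2(1-A).$$

Both $\alpha$ and $\beta$ are positive. Summing the series shows that $1-2\gamma-i\mathcal M\to0$ in trace norm, with

$$(\mathcal Mf)(\theta)=\frac1{2\pi}\,\mathrm{PV}\!\int_{-\pi}^\pi\frac{\Gamma(\theta,\theta')\,f(\theta')}{\sin\frac{\theta-\theta'}2}\,d\theta' . \tag{16}$$

### 5.2. The gap at the Fermi level

The operator $\mathcal M-\mathcal H$ has a smooth kernel, so the essential spectrum of the self-adjoint operator $i\mathcal M$ is $\{\pm1\}$. Since $\mathcal M$ is real, the spectrum is symmetric about zero. Let $\Delta$ be its distance from zero. To prove $\Delta>0$ it suffices to exclude a zero eigenvalue, which we do by a positive-commutator argument.

Suppose that $\mathcal Mf=0$ with $f\neq0$. Then $\mathcal Hf=(\mathcal H-\mathcal M)f$ is smooth, and hence so is $f$. The operator $\mathcal M$ anticommutes with the reflection $\theta\to-\theta$. It commutes with the shift $\theta\to\theta+\pi$, which exchanges even and odd antiperiodic functions. We may therefore take $f$ real and even:

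$$f=\sum_{j\ge0}f_j\cos\big((j+\tfrac12)\theta\big).$$

We evaluate the vanishing quantity

$$\mathcal I=\int_{-\pi}^\pi\cot\frac\theta2\;f\,\mathcal Mf\,d\theta$$

by splitting $\mathcal M$ into $\mathcal H$ and $\mathcal M-\mathcal H$.

Since $\mathcal H$ turns each cosine into the corresponding sine,

$$f\,\mathcal Hf=\frac12\sum_{j,l}f_jf_l\sin\big((j+l+1)\theta\big).$$

For integers $k\ge1$ one has $\int_{-\pi}^{\pi}\cot(\theta/2)\sin k\theta\,d\theta=2\pi$. So $\mathcal H$ contributes $\pi f(0)^2$.

In the remaining double integral we first restrict to $|\theta|,|\theta'|>\delta$. The inner integral is odd in $\theta$ and is $O(|\theta|)$ uniformly in $\delta$, so the restriction can be removed at the end. We symmetrize in $\theta$ and $\theta'$, using

$$\frac{\cot\frac\theta2-\cot\frac{\theta'}2}{\sin\frac{\theta-\theta'}2}=-\frac1{\sin\frac\theta2\,\sin\frac{\theta'}2}.$$

With $g=f/\sin(\theta/2)$, the contribution becomes

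$$-\frac1{4\pi}\iint(\Gamma-1)\,g(\theta)g(\theta')\,d\theta\,d\theta' .$$

Because $g$ is odd, only the part of $\Gamma-1$ that is odd in $\theta$ survives. This part is

$$-V(\theta)V(\theta')\,e^{2\alpha\cos\theta\cos\theta'}\sinh(2\beta\sin\theta\sin\theta'),\qquad V=e^{-\alpha\cos^2\theta+\beta\sin^2\theta}.$$

Expand the exponential and the hyperbolic sine, and note that $g\sin\theta=2f\cos(\theta/2)$. We arrive at a sum of squares:

$$\mathcal I=\pi f(0)^2+\frac1\pi\sum_{j,l\ge0}\frac{(2\alpha)^j(2\beta)^{2l+1}}{j!\,(2l+1)!}\Big[\int_{-\pi}^\pi Vf\cos\frac\theta2\,\cos^j\theta\,\sin^{2l}\theta\,d\theta\Big]^2 . \tag{17}$$

All these terms must vanish. Those with $l=0$ say that the even continuous function $Vf\cos(\theta/2)$ is orthogonal to every polynomial in $\cos\theta$. Hence $f=0$, a contradiction. This proves $\Delta>0$.

It remains to identify $\Delta$ with the gap. The operator $\mathcal M$ is norm-continuous in the coupling and invertible on the whole interval $[A,1]$. The convergence in section 5.1 is uniform on that interval. For large $N$, therefore, no eigenvalue of $\gamma$ crosses $1/2$ as the coupling moves from $1$ to $A$. Exactly $n$ of the $\mu_k$ then exceed $1/2$, as they do without interaction. Norm convergence implies convergence of the spectra, so

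$$\mu_n\to\frac{1+\Delta}2,\qquad\mu_{n+1}\to\frac{1-\Delta}2 .$$

Two bounds describe the size of $\Delta$. First, keeping only these two eigenvalues in $\sum_k\mu_k(1-\mu_k)\to\mathcal E$ gives $\Delta^2\ge1-2\mathcal E$, which is useful at weak coupling.

Second, fix a smooth $f\ne0$ with compact support in $(0,\pi)$. Put $x=\cos\theta$ and $x'=\cos\theta'$, so that $x'-x=2\sin\frac{\theta+\theta'}2\sin\frac{\theta-\theta'}2$. Then

$$(\mathcal Mf)(\theta)=\mathrm{PV}\!\int_{\mathbb R}\frac{e^{-\alpha(x'-x)^2}}{x'-x}\,U(\theta,x')\,dx',$$

where $U$ is Lipschitz in $x'$, uniformly in $\theta$ and in $\beta\le1/2$. Subtracting $U(\theta,x)$ from $U(\theta,x')$ does not change the integral. Hence $\Delta\le\|\mathcal Mf\|/\|f\|=O(\alpha^{-1/2})$.

**Result IV.** *As $N\to\infty$ at fixed $A$, the quantity $N\varepsilon$ has the finite limit given by (14). The gap in the occupation numbers at the Fermi level survives for every coupling:*

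$$\lim_{N\to\infty}(\mu_n-\mu_{n+1})=\Delta=\|\mathcal M^{-1}\|^{-1}>0 .$$

*The limit is invariant under $A\leftrightarrow1/A$ and obeys $\Delta^2\ge1-2\mathcal E$. At strong coupling $\Delta=O(e^{-|\ln A|/2})$.*

## 6. Conclusions

Equation (6) extends the three-electron formulas of [5] to every particle number and every order of excitation. The trends reported in [5,10] now have precise forms valid for all $N$. Growth with the interaction is strict for all one-dimensional ground states. For closed shells and droplets in two and three dimensions, both this growth and the decrease with the magnetic field are strict. In one dimension, high energy forces an asymptotic entanglement of at least $2/N$, and at vanishing interaction it forces no more.

In the limit of many electrons, the spectrum of the ground-state density matrix is governed by the explicit operator (16). Its invertibility shows that no finite harmonic coupling removes the step at the Fermi level.

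Our results do not cover superpositions of states with different centre-of-mass energies, which can be degenerate at rational $A$. Nor do they cover general open shells in higher dimensions. Result III follows each state as the field varies, and does not describe the change of $\varepsilon$ when the ground state switches at a level crossing.
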